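\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\renewcommand{\rho}{\varrho}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ce}{\mathcal{C}_\e}
\newcommand{\RR}{\mathcal{R}_\e}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ue}{\mathbf{u}_\e}
\newcommand{\re}{\rho_\e}
\newcommand{\Oe}{\Omega_\e}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Homogenization of the compressible Navier-Stokes equations\\ in perforated domains via a single pressure estimate}
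\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gahn, Bhandari, Ne\v{c}asov\'a and Neuss-Radu, which derives Darcy's law and the porous medium equation from the compressible Navier-Stokes equations in a periodically perforated domain. One test of the momentum equation bounds the spatial increments of the density. This bound gives higher integrability and strong convergence together, with no pressure decomposition, truncation, oscillation defect measure or unfolding. The proof covers all adiabatic exponents $\gamma>\frac95$, as well as the endpoint $\gamma=\frac95$, and all inertial scalings $\e^\lambda$ with $\lambda>1+\frac3\gamma$.
\end{abstract}

\section{Introduction}

A slow viscous flow through a fine periodic array of obstacles, whose size is comparable to their spacing $\e$, obeys Darcy's law on large scales. For the Stokes system this was proved by Tartar \cite{Tartar}. When the fluid is compressible, the pressure is a nonlinear function of the density, and the central task is to show that the densities converge strongly.

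Masmoudi \cite{Masmoudi} carried this out for $\gamma\ge3$ and, in the notation of \eqref{micro} below, $\lambda=4$. Feireisl, Novotn\'y and Takahashi \cite{FNT} treated heat-conducting fluids. H\"ofer, Ne\v{c}asov\'a and Oschmann \cite{HNO} obtained rates for $\gamma\ge2$ by a relative energy method, which needs a regular solution of the limit problem and well-prepared data. Recently Gahn, Bhandari, Ne\v{c}asov\'a and Neuss-Radu \cite{GBNN} gave a two-scale convergence theorem for $\gamma>\frac95$, $\lambda>1+\frac3\gamma$ and arbitrary data of bounded energy. Their compactness argument develops those of \cite{Masmoudi,FNT} and has three stages. They decompose the pressure by duality, prove higher integrability of the density, and then control the oscillation defect measure of the truncated and unfolded densities.

In this paper we replace the three stages by one inequality. With a mollifier $\omega_\delta$ and $\theta=\min\{\frac23\gamma-1,1\}$, it reads
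\begin{equation}\label{intro}
\int_0^T\!\!\int_{\Oe}\int_{\Oe}\omega_\delta(x-z)\,|\re(t,x)-\re(t,z)|^{\gamma+\theta}\,dz\,dx\,dt\le C\delta+o(1)\qquad(\e\to0).
\end{equation}
To prove it, we test the momentum equation with a field whose divergence is
\[
f(t,x)=\int_{\Oe}\omega_\delta(x-z)\big(\re^\theta(t,x)-\re^\theta(t,z)\big)\,dz .
\]
By symmetry in $x$ and $z$, the pressure term dominates the left-hand side of \eqref{intro}. The function $f$ has size $\delta$ in a negative Sobolev norm, which makes the viscous and force terms small. The inertial terms carry a positive power of $\e$. By \eqref{intro}, the density is close in $L^{\gamma+\theta}$ to its local averages, and these are bounded and compact. The limit equations then follow from oscillating test functions.

The ingredients have known origins. Inverting the divergence on a power of the density is the pressure estimate of Lions \cite{Lions} and of Feireisl and Petzeltov\'a \cite{FP}, and monotonicity of the pressure is also at the heart of \cite{Masmoudi,FNT,GBNN}. Double integrals like \eqref{intro} were used to measure compactness by Bourgain, Brezis and Mironescu \cite{BBM}, and for densities by Ben Belgacem and Jabin \cite{BBJ} and Bresch and Jabin \cite{BJ}. The last two works propagate such a quantity from the initial time, whereas here it is bounded directly by the momentum equation. Our right inverse of the divergence is a variant of those in \cite{Tartar,DFL,LS}, and negative norm bounds for such operators appear in \cite{LS,HNO,GBNN}. The energy and interpolation bounds are as in \cite{HNO,GBNN}, and the limit passage follows the usual two-scale scheme \cite{Nguetseng,Allaire}. What we add is the choice of $f$ and the resulting estimate \eqref{intro}.

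Besides textbook analysis, we quote two results: two-scale compactness in $L^2$ (Lemma \ref{lem:ts}) and the Bogovskii operator on a fixed Lipschitz domain (Lemma \ref{lem:bog}).

\medskip\noindent
{\bf Notations.} Functions on the perforated domain $\Oe\subset\Omega$ are extended by zero to $\R^3$, and $\chi_\e$ is the indicator function of $\Oe$. We put $\Omega_T=(0,T)\times\Omega$ and write $\iint$ for the integral over $\Omega_T$. The exponent conjugate to $s$ is $s'$. The norms of $L^s(\Omega)$ and of the dual space $W^{1,s'}(\Omega)'$ are $\|\cdot\|_s$ and $\|\cdot\|_{-1,s}$, and $L^qL^s$ stands for $L^q((0,T),L^s(\Omega))$. Functions in $L^s_0$ have mean zero. The subscript $\per$ means periodicity with cell $Y=(0,1)^3$. For a field $w$ on $Y$ we set $\bar w=\int_Yw\,dy$ and $D_yw=\frac12(\nabla_yw+\nabla_yw^\top)$. Constants $C$ depend on neither $\e$ nor $\delta$.

\medskip\noindent
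{\bf Paper organization.} Section \ref{sec:model} states the problem and the theorem. Inequality \eqref{intro} is proved in Section \ref{sec:apriori} and turned into strong convergence in Section \ref{sec:compact}. Section \ref{sec:macro} identifies the limit. Appendix \ref{sec:app} contains the Poincar\'e inequality and the construction of the right inverse of the divergence.

\section{The microscopic model and the main result}\label{sec:model}

\subsection{Microscopic model}

Let $\Omega\subset\R^3$ be a product of three bounded open intervals with integer endpoints, and let $\e^{-1}\in\mathbb N$. The obstacle $Y_s$ is a nonempty open set with Lipschitz boundary such that $\overline{Y_s}\subset Y$ and $Y_f=Y\setminus\overline{Y_s}$ is connected. The fluid occupies
\[
\Oe=\Omega\setminus\bigcup_{k\in\mathbb Z^3}\e(k+\overline{Y_s}).
\]
In $(0,T)\times\Oe$ its density and velocity solve
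\begin{equation}\label{micro}
\begin{aligned}
\partial_t\re+\dv(\re\ue)&=0,\\
\e^\lambda\big(\partial_t(\re\ue)+\dv(\re\ue\otimes\ue)\big)-\e^2\dv\Ss(\nabla\ue)+\nabla p(\re)&=\re\nabla F,
\end{aligned}
\end{equation}
with $\ue=0$ on $\partial\Oe$, initial density $\rho_{\e,0}\ge0$ and initial momentum $\mathbf m_{\e,0}$. Here $F\in W^{1,\infty}(\Omega_T)$ and
\[
p(\rho)=a\rho^\gamma,\qquad \Ss(M)=\mu\big(M+M^\top-\tfrac23(\tr M)\mathbb I\big)+\eta(\tr M)\mathbb I,\qquad a,\mu>0,\quad\eta\ge0 .
\]
We assume that $\mathbf m_{\e,0}=0$ where $\rho_{\e,0}=0$, and that the initial energies are bounded:
\[
E_{\e,0}:=\int_{\Oe}\Big(\e^\lambda\frac{|\mathbf m_{\e,0}|^2}{2\rho_{\e,0}}+\frac{p(\rho_{\e,0})}{\gamma-1}\Big)dx\le C .
\]
The next definition lists only the properties that we use. Every solution in the sense of \cite[Definition 2.2]{GBNN} has them.

\begin{definition}[Weak solutions]\label{def:weak}
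A weak solution of \eqref{micro} consists of a weakly continuous map $\re:[0,T]\to L^\gamma(\Oe)$ with $\re\ge0$ and a field $\ue\in L^2((0,T),H^1_0(\Oe))^3$ with the following properties.
\begin{itemize}
\item For $\tau\in[0,T]$ and $\psi\in C_c^\infty([0,T)\times\overline\Omega)$,
\begin{equation}\label{mass}
\int_0^\tau\!\!\int_\Omega(\re\partial_t\psi+\re\ue\cdot\nabla\psi)=\int_\Omega\re(\tau)\psi(\tau)-\int_\Omega\rho_{\e,0}\psi(0).
\end{equation}
\item For $\phi\in C_c^\infty((0,T)\times\Oe)^3$ we have $\iint p(\re)\dv\phi=\RR(\phi)$, where
\begin{equation}\label{mom}
\RR(\phi):=\iint\Big(\e^2\Ss(\nabla\ue):\nabla\phi-\re\nabla F\cdot\phi-\e^\lambda\re\ue\otimes\ue:\nabla\phi-\e^\lambda\re\ue\cdot\partial_t\phi\Big).
\end{equation}
\item For almost every $\tau\in(0,T)$,
\begin{equation}\label{energy}
\int_\Omega\Big(\frac{\e^\lambda}2\re|\ue|^2+\frac{p(\re)}{\gamma-1}\Big)(\tau)+\e^2\int_0^\tau\!\!\int_\Omega\Ss(\nabla\ue):\nabla\ue\le E_{\e,0}+\int_0^\tau\!\!\int_\Omega\re\ue\cdot\nabla F .
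\end{equation}
\item For $0<\vartheta<\gamma/2$, the renormalized equation
\begin{equation}\label{renorm}
\partial_t\re^\vartheta+\dv(\re^\vartheta\ue)=(1-\vartheta)\re^\vartheta\dv\ue
\end{equation}
holds in $\mathcal D'((0,T)\times\R^3)$.
\end{itemize}
\end{definition}

\subsection{Main result}

To describe the limit, let
\[
H=\{w\in H^1_\per(Y)^3: w=0\text{ in }Y_s\},\quad V=\{w\in H:\dv_yw=0\},\quad A(v,w)=2\mu\int_{Y_f}D_yv:D_yw\,dy .
\]
On $V$ we have $A(w,w)=\mu\int_Y|\nabla_y w|^2$, so $A$ is coercive there. The cell solutions $w_i\in V$ and the permeability tensor $K$ are defined by
\begin{equation}\label{K}
A(w_i,w)=e_i\cdot\bar w\quad\text{for all }w\in V,\qquad K_{ij}=e_i\cdot\bar w_j=A(w_i,w_j).
\end{equation}

\begin{theorem}\label{thm}
Let $\gamma\ge\frac95$ and $\lambda>1+\frac3\gamma$, and put $\nu=\frac23\gamma-1$ and $\theta=\min\{\nu,1\}$. Given weak solutions $(\re,\ue)$ of \eqref{micro} with $\e\to0$, there are functions
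\[
\rho_{0,0}\in L^\gamma(\Omega),\quad \rho_0\in L^\infty L^\gamma\cap L^{2\gamma}(\Omega_T),\quad \uu_0\in L^2(\Omega_T,H),\quad p_1\in L^2(\Omega_T\times Y_f),
\]
with $p_0:=a\rho_0^\gamma\in L^2((0,T),H^1(\Omega))$, such that the following holds along a subsequence.
\begin{enumerate}
\item[(i)] We have $\rho_{\e,0}\rightharpoonup|Y_f|\rho_{0,0}$ in $L^\gamma(\Omega)$ and $\re-\chi_\e\rho_0\to0$ strongly in $L^{\gamma+\theta}(\Omega_T)$. The sequences $\re$, $\ue$ and $\e\nabla\ue$ two-scale converge to $\chi_{Y_f}\rho_0$, $\uu_0$ and $\nabla_y\uu_0$.
\item[(ii)] The $Y$-periodic pair $(\uu_0,p_1)$ is a weak solution of
\begin{align*}
-2\mu\dv_y(D_y\uu_0)+\nabla_yp_1&=\rho_0\nabla F-\nabla p_0&&\text{in }\{\rho_0>0\}\times Y_f,\\
\dv_y\uu_0&=0&&\text{in }\{\rho_0>0\}\times Y_f,\\
\uu_0&=0&&\text{on }\{\rho_0>0\}\times\partial Y_s,
\end{align*}
and Darcy's law $\bar\uu_0=K(\rho_0\nabla F-\nabla p_0)$ holds on $\{\rho_0>0\}$.
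\item[(iii)] The density solves
\[
|Y_f|\partial_t\rho_0+\dv\big(K(\rho_0^2\nabla F-a\rho_0\nabla\rho_0^\gamma)\big)=0\quad\text{in }\Omega_T,\qquad\rho_0(0)=\rho_{0,0},
\]
with no flux through $\partial\Omega$. That is, for all $\psi\in C_c^\infty([0,T)\times\overline\Omega)$,
\begin{equation}\label{pme}
\iint\Big(|Y_f|\rho_0\partial_t\psi+\rho_0K(\rho_0\nabla F-\nabla p_0)\cdot\nabla\psi\Big)=-|Y_f|\int_\Omega\rho_{0,0}\psi(0).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\normalfont
This contains \cite[Theorem 2.3]{GBNN}, which assumes $\gamma>\frac95$ and asserts the weaker integrability $\rho_0\in L^\infty L^\gamma\cap L^{\gamma+\nu}$ and $p_1\in L^2((0,T),L^{\min\{2,\gamma\}}(\Omega,L^2(Y_f)))$. We have made explicit the subsequence, the assumptions on $Y_f$ and the meaning of $\rho_{0,0}$. We have also corrected three misprints. In \cite{GBNN} the displayed porous medium equation lacks $K$ in its last term, the initial condition has an extra factor $|Y_f|$, and the formula for $K$ lacks the factor $2\mu$. The cell problem and the weak mass balance derived in \cite[Section 5]{GBNN} give exactly \eqref{K} and \eqref{pme}.
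\end{remark}

\section{A priori estimates}\label{sec:apriori}

From now on we fix
\[
\alpha=\gamma+\theta,\qquad r=\frac\gamma\theta,\qquad\kappa=\lambda-1-\frac3\gamma>0,\qquad s_0=r+\frac6\kappa .
\]
The definition of $\theta$ and the assumption $\gamma\ge\frac95$ give
\begin{equation}\label{exp}
\alpha\ge2,\qquad r\ge\max\{3,\gamma\},\qquad\frac1\gamma+\frac1r\le\frac23 .
\end{equation}
We also define $m\in(2,6]$ and $\sigma\in(1,\infty)$ by
\begin{equation}\label{sigma}
\frac2m=1-\frac1\gamma-\frac1r,\qquad\frac1\sigma=\frac1r+\frac1m,\qquad\text{so that}\quad\frac1{\sigma'}=\frac1\gamma+\frac1m .
\end{equation}
We begin with the consequences of the energy inequality.

\begin{proposition}\label{prop:energy}
Weak solutions satisfy
\begin{equation}\label{basic}
\e^\lambda\big\|\re|\ue|^2\big\|_{L^\infty L^1}+\|\re\|_{L^\infty L^\gamma}+\|\ue\|_{L^2L^2}+\e\|\nabla\ue\|_{L^2L^2}\le C
\end{equation}
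and, for $r\le s<\infty$,
\begin{equation}\label{inertia}
\e^\lambda\big\|\re|\ue|^2\big\|_{L^1L^{s'}}\le C\e^{1+\kappa-\frac3s},\qquad
\e^\lambda\|\re\ue\|_{L^2L^{\sigma'}}\le C\e^{1+\kappa},\qquad
\e^\lambda\|\re\ue\|_{L^\infty L^{6/5}}\le C\e^{\frac\lambda2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mass}, the total mass is constant on $[0,T)$. After mollification we may also take $\psi=F$ on $[0,\tau]$ in \eqref{mass}. This bounds the last integral in \eqref{energy} by $C\|F\|_{W^{1,\infty}}\|\rho_{\e,0}\|_1\le C$. Integration by parts gives $\int_\Omega\Ss(\nabla\ue):\nabla\ue=\mu\|\nabla\ue\|_2^2+(\frac\mu3+\eta)\|\dv\ue\|_2^2$. Hence \eqref{basic} follows from \eqref{energy} and Lemma \ref{lem:poinc}.

By Sobolev's inequality and interpolation, $\|\ue\|_{L^2L^q}\le C\e^{-\frac32(1-\frac2q)}$ for $2\le q\le6$. For the first bound in \eqref{inertia} take $\frac2q=1-\frac1\gamma-\frac1s$, which is allowed by \eqref{exp}. H\"older's inequality then yields
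\begin{align*}
\big\|\re|\ue|^2\big\|_{L^1L^{s'}}&\le\|\re\|_{L^\infty L^\gamma}\|\ue\|^2_{L^2L^q}\le C\e^{-\frac3\gamma-\frac3s},\\
\|\re\ue\|_{L^2L^{\sigma'}}&\le\|\re\|_{L^\infty L^\gamma}\|\ue\|_{L^2L^m}\le C\e^{-\frac32(\frac1\gamma+\frac1r)}\le C\e^{-\frac3\gamma},\\
\|\re\ue\|_{L^\infty L^{6/5}}&\le\|\sqrt{\re}\|_{L^\infty L^3}\|\sqrt{\re}\,\ue\|_{L^\infty L^2}\le C\e^{-\frac\lambda2}.
\end{align*}
Since $\lambda-\frac3\gamma=1+\kappa$, this is \eqref{inertia}.
\end{proof}

At this point the pressure is only known to be integrable in space. The next lemma justifies the test functions that we need.

\begin{lemma}\label{lem:test}
Let $\phi\in L^\infty((0,T),W^{1,r}_0(\Oe))^3\cap H^1((0,T),L^\sigma(\Oe))^3$ vanish for $t$ near $0$ and $T$. If $\dv\phi$ is bounded from below, then $\iint p(\re)\dv\phi\le\RR(\phi)$. If $\dv\phi$ is bounded, equality holds.
\end{lemma}

\begin{proof}
Here $\e$ is fixed. Put $\mathbb H=\e^2\Ss(\nabla\ue)-\e^\lambda\re\ue\otimes\ue$ and let $[\,\cdot\,]_h$ denote mollification in time. For $t\in(h,T-h)$ and $v\in C_c^\infty(\Oe)^3$, the momentum equation gives
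\[
\int_\Omega[p(\re)]_h(t)\dv v=\int_\Omega[\mathbb H]_h(t):\nabla v+\int_\Omega\big(\e^\lambda\partial_t[\re\ue]_h-[\re\nabla F]_h\big)(t)\cdot v .
\]
The functions $\mathbb H$, $\re\ue$ and $\re\nabla F$ lie in $L^1L^{r'}$, so the right-hand side is continuous in $v\in W_0^{1,r}(\Oe)^3$. Taking $v=\B_{\Oe}g$ with $g\in C_c^\infty(\Oe)$ of mean zero (Lemma \ref{lem:bog}), we find $[p(\re)]_h(t)\in L^{r'}(\Oe)$. The identity therefore extends to $v=\phi(t)$.

Integrate it in $t$ and move the time derivative onto $\phi$. As $h\to0$ the right-hand side tends to $\RR(\phi)$, because $\re\ue\in L^2L^{\sigma'}$. On the left, write $\dv\phi=(\dv\phi+c)-c$ with $\dv\phi+c\ge0$. Fatou's lemma for the first part and $L^1$ convergence for the second give the inequality. If $\dv\phi$ is bounded, apply it to $\pm\phi$.
\end{proof}

Let $\omega\ge0$ be smooth, radial, supported in the unit ball and of integral one. For $0<\delta\le\frac12$ put $\omega_\delta=\delta^{-3}\omega(\cdot/\delta)$ and
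\[
L\varphi(x)=\int_{\Oe}\omega_\delta(x-z)\big(\varphi(x)-\varphi(z)\big)\,dz .
\]
Let $g,\varphi\in L^1(\Oe)$ have an integrable or nonnegative product. Since $\omega_\delta$ is even and bounded,
\begin{equation}\label{sym}
\int_{\Oe}g\,L\varphi=\frac12\int_{\Oe}\int_{\Oe}\omega_\delta(x-z)\big(g(x)-g(z)\big)\big(\varphi(x)-\varphi(z)\big)\,dz\,dx=\int_{\Oe}\varphi\,Lg,
\end{equation}
where the value $+\infty$ is allowed.

\begin{lemma}\label{lem:L}
For $\varphi\in C^\infty(\R^3)$ and $1<s<\infty$, the function $L\varphi$ is smooth on $\R^3$ and
\[
\|L\varphi\|_s+\delta\|\nabla L\varphi\|_s\le C\delta\|\nabla\varphi\|_s .
\]
\end{lemma}

\begin{proof}
Differentiation under the integral gives smoothness and, for $x\in\Omega$,
\[
|L\varphi(x)|+\delta|\nabla L\varphi(x)|\le\delta|\nabla\varphi(x)|+C\delta^{-3}\int_{|h|<\delta}\chi_\Omega(x-h)\,|\varphi(x)-\varphi(x-h)|\,dh .
\]
As $\Omega$ is convex, the integrand has $L^s(\Omega)$ norm at most $|h|\|\nabla\varphi\|_s$. Minkowski's inequality finishes the proof.
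\end{proof}

We now prove the main estimate.

\begin{proposition}\label{prop:key}
For all $\e$ and all $0<\delta\le\frac12$,
\[
\int_0^T\!\!\int_{\Oe}\int_{\Oe}\omega_\delta(x-z)\,|\re(t,x)-\re(t,z)|^\alpha\,dz\,dx\,dt\le C\big(\delta+\e+\e^{\kappa/2}\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the test field.} Put $\beta=\re^\theta$ and $f=\chi_\e L\beta$. Uniformly in time, $\|f\|_r\le2\|\beta\|_r\le C$. Since $r\ge3$ and $W^{1,1}(\Omega)\subset L^{3/2}(\Omega)$, this implies $\|f\|_{-1,s}\le C$ for each $s\in(1,\infty)$. By \eqref{sym},
\begin{equation}\label{dual}
\int_\Omega f\varphi=\int_\Omega\beta\,L\varphi\qquad\text{for }\varphi\in C^\infty(\R^3).
\end{equation}
Hence $f$ has mean zero, and $\|f\|_{-1,r}\le C\delta$ by Lemma \ref{lem:L}. Let $\Phi=\B_\e f$, with $\B_\e$ from Lemma \ref{lem:Be}. Then $\dv\Phi=f$ and $\nabla\Phi=M_1+\e^{-1}M_2$, and uniformly in time
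\begin{equation}\label{Phi}
\|\Phi\|_r+\e\|\nabla\Phi\|_r\le C(\delta+\e),\qquad\|\Phi\|_6+\|M_1\|_r+\|M_2\|_{s_0}\le C .
\end{equation}

\emph{Step 2: its time derivative.} As $\theta\le\gamma/3$, we may use \eqref{renorm} with $\vartheta=\theta$. Together with \eqref{dual} it gives, in $\mathcal D'(0,T)$,
\[
\frac d{dt}\int_\Omega f\varphi=\int_\Omega\beta\ue\cdot\nabla L\varphi+(1-\theta)\int_\Omega\beta\,(\dv\ue)\,L\varphi .
\]
Let $\frac1\ell=\frac12-\frac1r$. By \eqref{sigma}, $\frac1{\sigma'}-\frac1\ell=\frac12-\frac1m\le\frac13$, so $W^{1,\sigma'}(\Omega)\subset L^\ell(\Omega)$ and $H_0^1(\Omega)\subset L^m(\Omega)$. By H\"older's inequality and Lemma \ref{lem:L}, the right-hand side has modulus at most
\[
\|\beta\|_r\big(\|\ue\|_m\|\nabla L\varphi\|_{\sigma'}+\|\dv\ue\|_2\|L\varphi\|_\ell\big)\le C\|\nabla\ue\|_2\|\varphi\|_{W^{1,\sigma'}(\Omega)} .
\]
Lemma \ref{lem:Be} now shows, for almost all $t_1<t_2$,
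\[
\|\Phi(t_2)-\Phi(t_1)\|_\sigma\le C\|f(t_2)-f(t_1)\|_{-1,\sigma}\le C\int_{t_1}^{t_2}\|\nabla\ue\|_2\,dt .
\]
Since $L^\sigma$ is reflexive, $\Phi\in H^1((0,T),L^\sigma(\Oe))^3$, and \eqref{basic} gives
\begin{equation}\label{dtPhi}
\|\partial_t\Phi\|_{L^2L^\sigma}\le C\e^{-1}.
\end{equation}

\emph{Step 3: the momentum equation.} Take $\psi\in C_c^\infty(0,T)$ with $0\le\psi\le1$ and $\|\psi'\|_{L^1}\le2$. We have $f\ge-\omega_\delta*\beta$, and $\omega_\delta*\beta$ is bounded. So Lemma \ref{lem:test} applies and gives $\iint\psi\,p(\re)f\le\RR(\psi\Phi)$. We estimate the terms of \eqref{mom} by Proposition \ref{prop:energy}, \eqref{Phi} and \eqref{dtPhi}, using $r'\le\frac32<\gamma$ in the first line:
\begin{align*}
\iint\big(\e^2|\Ss(\nabla\ue)||\nabla\Phi|+\re|\nabla F||\Phi|\big)&\le C(\delta+\e),\\
\e^\lambda\iint\re|\ue|^2\big(|M_1|+\e^{-1}|M_2|\big)&\le C\big(\e^{1+\kappa-\frac3r}+\e^{\kappa-\frac3{s_0}}\big),\\
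\e^\lambda\iint\re|\ue|\big(|\partial_t\Phi|+|\psi'||\Phi|\big)&\le C\big(\e^\kappa+\e^{\frac\lambda2}\big).
\end{align*}
The last four exponents are at least $\kappa/2$, because $r\ge3$, $s_0\ge6/\kappa$ and $\lambda>\kappa$. Thus
\begin{equation}\label{upper}
\iint\psi\,p(\re)f\le C\big(\delta+\e+\e^{\kappa/2}\big).
\end{equation}

\emph{Step 4: monotonicity.} For $b>c\ge0$, the conditions $\theta\le1\le\gamma$ and $\alpha\ge2$ give
\[
(b^\gamma-c^\gamma)(b^\theta-c^\theta)\ge b^{\gamma-1}(b-c)\cdot\theta b^{\theta-1}(b-c)\ge\theta(b-c)^\alpha .
\]
Hence, by \eqref{sym} with $g=p(\re)$ and $\varphi=\beta$,
\[
\int_\Omega p(\re)f\ge\frac{a\theta}2\int_{\Oe}\int_{\Oe}\omega_\delta(x-z)\,|\re(t,x)-\re(t,z)|^\alpha\,dz\,dx .
\]
Insert this into \eqref{upper} and let $\psi$ increase to $1$.
\end{proof}

\begin{remark}\normalfont
The splitting of $\nabla\Phi$ and the bound \eqref{dtPhi} are what give the whole range $\lambda>1+\frac3\gamma$. The estimates displayed in the proofs of \cite[Propositions 3.7 and 4.6]{GBNN} contain the factors $\e^{\lambda-3}$ and $\e^{\frac\lambda2-\frac3{2\gamma}-1}$, which are unbounded when $\lambda$ is close to $1+\frac3\gamma$.
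\end{remark}

\section{Compactness results}\label{sec:compact}

\subsection{Weak two-scale compactness}

A bounded sequence $v_\e$ in $L^2(\Omega_T)$ \emph{two-scale converges} to $v_0\in L^2(\Omega_T\times Y)$ if
\[
\iint v_\e(t,x)\,\phi\Big(t,x,\frac x\e\Big)\to\iint\!\int_Yv_0\,\phi\,dy\qquad\text{for all }\phi\in L^2(\Omega_T,C_\per(Y)).
\]
The convergence then also holds for $\phi=\psi(t,x)g(y)$ with $\psi$ bounded and $g\in L^2_\per(Y)$. Indeed, $\|g(\cdot/\e)\|_2=|\Omega|^{1/2}\|g\|_{L^2(Y)}$, so $g$ can be approximated by continuous functions. We use the classical compactness theorem, in which time is a parameter.

\begin{lemma}[{\cite[Proposition 1.14]{Allaire}}]\label{lem:ts}
If $v_\e$ and $\e\nabla v_\e$ are bounded in $L^2(\Omega_T)$, then along a subsequence they two-scale converge to $v_0$ and $\nabla_yv_0$ for some $v_0\in L^2(\Omega_T,H^1_\per(Y))$.
\end{lemma}

By \eqref{basic} we can fix a subsequence along which $\ue$ and $\e\nabla\ue$ two-scale converge to $\uu_0$ and $\nabla_y\uu_0$, and
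\begin{equation}\label{weak}
\re\overset*\rightharpoonup|Y_f|\rho_0\quad\text{in }L^\infty L^\gamma,\qquad\rho_{\e,0}\rightharpoonup|Y_f|\rho_{0,0}\quad\text{in }L^\gamma(\Omega).
\end{equation}
This defines $\uu_0$, $\rho_0\ge0$ and $\rho_{0,0}$. Test functions supported in $\Omega_T\times Y_s$ show that $\uu_0\in L^2(\Omega_T,H)$.

\subsection{Strong convergence of the density}

\begin{proposition}\label{prop:strong}
We have $\rho_0\in L^\alpha(\Omega_T)$ and $\re-\chi_\e\rho_0\to0$ in $L^\alpha(\Omega_T)$. Consequently $\re$ two-scale converges to $\chi_{Y_f}\rho_0$, and
\begin{equation}\label{nonlin}
p(\re)-\chi_\e p_0\to0\quad\text{and}\quad\re\ue-\rho_0\ue\to0\qquad\text{in }L^1(\Omega_T).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\delta$. For each $x\in\Omega$, the box $\Omega$ contains an octant of the ball of radius $\delta$ about $x$, so $\omega_\delta*\chi_\Omega\ge\frac18$ on $\Omega$. By periodicity, $\omega_\delta*\chi_\e\to|Y_f|\,\omega_\delta*\chi_\Omega$ uniformly. For small $\e$ we therefore have $\omega_\delta*\chi_\e\ge|Y_f|/16$ on $\Omega$, and we can form the local averages
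\[
\rho_{\e}^{(\delta)}=\frac{\omega_\delta*\re}{\omega_\delta*\chi_\e},\qquad\rho_0^{(\delta)}=\frac{\omega_\delta*(\chi_\Omega\rho_0)}{\omega_\delta*\chi_\Omega}\qquad\text{on }\Omega_T .
\]
Jensen's inequality and Proposition \ref{prop:key} give
\begin{equation}\label{close}
\limsup_{\e\to0}\big\|\re-\chi_\e\rho_\e^{(\delta)}\big\|_{L^\alpha(\Omega_T)}\le C\delta^{1/\alpha}.
\end{equation}

The mass is bounded, so $\rho_\e^{(\delta)}$ and $\nabla\rho_\e^{(\delta)}$ stay bounded in $L^\infty(\Omega_T)$ as $\e\to0$. By \eqref{close}, $\re$ stays bounded in $L^\alpha(\Omega_T)$, and hence $\rho_0\in L^\alpha(\Omega_T)$. Since $\alpha\ge2$, the flux $\re\ue$ is bounded in $L^1(\Omega_T)$. By \eqref{mass}, so is $\partial_t(\omega_\delta*\re)=-\dv(\omega_\delta*(\re\ue))$.

Thus $\rho_\e^{(\delta)}$ is bounded in $W^{1,1}(\Omega_T)\cap L^\infty(\Omega_T)$, and by Rellich's theorem it is precompact in $L^\alpha(\Omega_T)$. By \eqref{weak} its limit is $\rho_0^{(\delta)}$. With \eqref{close} we obtain
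\[
\limsup_{\e\to0}\|\re-\chi_\e\rho_0\|_{L^\alpha(\Omega_T)}\le C\delta^{1/\alpha}+\big\|\rho_0^{(\delta)}-\rho_0\big\|_{L^\alpha(\Omega_T)} .
\]
The right-hand side vanishes as $\delta\to0$, because $\omega_\delta*\chi_\Omega$ takes values in $[\frac18,1]$ and tends to $1$ pointwise in $\Omega$.

The two-scale limit of $\chi_\e\rho_0$ is $\chi_{Y_f}\rho_0$ by periodicity, so the same is true of $\re$. Finally, \eqref{nonlin} follows from $\alpha\ge\max\{\gamma,2\}$ and \eqref{basic}.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:macro}

Part (i) of Theorem \ref{thm} is proved. We obtain the remaining assertions by passing to the limit in the two equations.

\medskip\noindent
\emph{The continuity equation.} By \eqref{nonlin} we may replace $\re\ue$ by $\rho_0\ue$, and $\rho_0\in L^2(\Omega_T)$ can be absorbed into the two-scale test function. So \eqref{mass} with $\tau=T$ becomes
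\begin{equation}\label{limmass}
\iint\big(|Y_f|\rho_0\partial_t\psi+\rho_0\bar\uu_0\cdot\nabla\psi\big)=-|Y_f|\int_\Omega\rho_{0,0}\psi(0)\qquad\text{for }\psi\in C_c^\infty([0,T)\times\overline\Omega).
\end{equation}
In the same way, the test function $\e\psi(t,x)\xi(x/\e)$ with $\psi\in C_c^\infty(\Omega_T)$ and $\xi\in C^\infty_\per(Y)$ gives $\iint\psi\rho_0\int_Y\uu_0\cdot\nabla_y\xi\,dy=0$. This means
\begin{equation}\label{divfree}
\uu_0(t,x,\cdot)\in V\qquad\text{for almost every }(t,x)\in\{\rho_0>0\}.
\end{equation}

\medskip\noindent
\emph{The momentum equation.} Let $\psi\in C_c^\infty(\Omega_T)$ and $w\in V\cap W^{1,s_0}(Y)^3$. The field $w$ is bounded, as $s_0>3$. For $\phi_\e=\psi(t,x)w(x/\e)$, the divergence $\dv\phi_\e=\nabla\psi\cdot w(x/\e)$ is bounded, so Lemma \ref{lem:test} gives $\iint p(\re)\dv\phi_\e=\RR(\phi_\e)$.

We have $|\partial_t\phi_\e|\le C$ and $\e\|\nabla\phi_\e\|_{L^\infty L^{s_0}}\le C$. By \eqref{inertia}, the two inertial terms are therefore $O(\e^{\kappa/2})$. In the viscous term we use the two-scale convergence of $\e\nabla\ue$ and the identity $\int_Y\Ss(\nabla_y\uu_0):\nabla_yw=A(\uu_0,w)$, which holds because $\dv_yw=0$. In the pressure and force terms we use Proposition \ref{prop:strong} and $w(\cdot/\e)\overset*\rightharpoonup\bar w$ in $L^\infty(\Omega)$. The result is
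\begin{equation}\label{limmom}
\iint\psi\,A(\uu_0,w)=\iint\big(p_0\nabla\psi+\psi\rho_0\nabla F\big)\cdot\bar w .
\end{equation}
This extends by density to all $w\in V$. Indeed, smooth periodic fields vanishing near $\overline{Y_s}$ are dense in $H$, and the bounded projection $w\mapsto w-\B_{Y_f}\dv_yw$ of $H$ onto $V$ maps them into $W^{1,s_0}(Y)^3$.

\medskip\noindent
\emph{Regularity of the pressure.} Take $\zeta\in C_c^\infty(Y)$ equal to $1$ near $\overline{Y_s}$. The field $w=e_i-\frac12\curl_y(\zeta\,e_i\times y)$ belongs to $V$ and has mean $e_i$. For this choice \eqref{limmom} says that
\[
\partial_ip_0=\rho_0\partial_iF-A(\uu_0,w)\in L^2(\Omega_T).
\]
Since $p_0\in L^\infty L^1$, the Poincar\'e-Wirtinger inequality gives $p_0\in L^2((0,T),H^1(\Omega))$. In particular $\rho_0\in L^{2\gamma}(\Omega_T)$. The same fields show that the $w_i$ in \eqref{K} are linearly independent, so $K$ is positive definite.

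\medskip\noindent
\emph{The cell problem and Darcy's law.} Put $G=\rho_0\nabla F-\nabla p_0\in L^2(\Omega_T)^3$. As $V$ is separable, \eqref{limmom} shows that almost everywhere in $\Omega_T$
\begin{equation}\label{cell}
A(\uu_0,w)=G\cdot\bar w\qquad\text{for all }w\in V .
\end{equation}
Define $p_1(t,x,\cdot)\in L^2_0(Y_f)$ by the Riesz theorem through
\[
\int_{Y_f}p_1g\,dy=A(\uu_0,\B_{Y_f}g)-G\cdot\int_{Y_f}\B_{Y_f}g\,dy\qquad\text{for }g\in L_0^2(Y_f).
\]
It is a bounded linear function of $(\uu_0,G)\in H\times\R^3$, so $p_1\in L^2(\Omega_T\times Y_f)$. Applying \eqref{cell} to $w-\B_{Y_f}\dv_yw$ gives
\[
A(\uu_0,w)-\int_{Y_f}p_1\dv_yw\,dy=G\cdot\bar w\qquad\text{for all }w\in H .
\]
Together with \eqref{divfree}, this is the Stokes system in (ii).

On $\{\rho_0>0\}$, relations \eqref{divfree} and \eqref{cell} and the coercivity of $A$ on $V$ force $\uu_0=\sum_iG_iw_i$, and so $\bar\uu_0=KG$ there. Hence $\rho_0\bar\uu_0=\rho_0KG$ almost everywhere in $\Omega_T$, and \eqref{limmass} becomes \eqref{pme}. This completes the proof of Theorem \ref{thm}.\qed

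\appendix
\section{Auxiliary results}\label{sec:app}

For a function $g$ on $\Omega$ and a cell $\e(k+Y)\subset\Omega$, we write $g_k(y)=g(\e(k+y))$.

\subsection{Poincar\'e inequality}

\begin{lemma}\label{lem:poinc}
Every $v\in H^1_0(\Oe)$ satisfies $\|v\|_2\le C\e\|\nabla v\|_2$.
\end{lemma}

\begin{proof}
Each $v_k$ vanishes on $Y_s$, so $\int_Y|v_k|^2\le C\int_Y|\nabla_yv_k|^2$. Rescale and sum over the cells.
\end{proof}

\subsection{The Bogovskii operator}

The following result is due to Bogovskii \cite{Bogovskii}. The negative norm bound is due to Geissert, Heck and Hieber \cite{GHH}. We use its constants only for the two fixed domains $\Omega$ and $Y_f$.

\begin{lemma}\label{lem:bog}
Let $U\subset\R^3$ be a bounded connected Lipschitz domain. There is a linear operator $\B_U$, the same for all $s\in(1,\infty)$, that is bounded from $L_0^s(U)$ to $W_0^{1,s}(U)^3$ and satisfies $\dv\B_Uf=f$. It maps mean-zero functions in $C_c^\infty(U)$ to $C_c^\infty(U)^3$. Moreover,
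\[
\|\B_Uf\|_{L^s(U)}\le C(U,s)\,\|f\|_{W^{1,s'}(U)'}\qquad\text{for }f\in L^3_0(U),\quad1<s<\infty .
\]
\end{lemma}

On $\Oe$ we cut off near the obstacles and repair the divergence cell by cell, as in \cite{Tartar,DFL,LS}.

\begin{lemma}\label{lem:Be}
Let $3\le r<\infty$. There is a bounded linear operator $\B_\e:L_0^r(\Oe)\to W_0^{1,r}(\Oe)^3$ with $\dv\B_\e f=f$ and $\nabla\B_\e f=M_1+\e^{-1}M_2$, where
\[
\|M_1\|_r\le C\|f\|_r,\qquad\|\B_\e f\|_s+\|M_2\|_s\le C(s)\|f\|_{-1,s}\quad\text{for all }s\in(1,\infty).
\]
\end{lemma}

\begin{proof}
For $g\in L^s(\Omega)$ define $\Ce g\in W_0^{1,s}(\Oe)^3$ on each cell by
\[
(\Ce g)_k=\e\,\B_{Y_f}\Big(g_k-\frac1{|Y_f|}\int_{Y_f}g_k\,dy\Big).
\]
Scaling gives $\|\nabla\Ce g\|_s\le C\|g\|_s$. Let $\zeta\in C_c^\infty(Y)$ equal $1$ near $\overline{Y_s}$, extend it periodically, and put $\zeta_\e=\zeta(\cdot/\e)$. We set
\[
v=\B_\Omega f,\qquad g=\dv(\zeta_\e v)=\zeta_\e f+v\cdot\nabla\zeta_\e,\qquad\B_\e f=(1-\zeta_\e)v+\Ce g .
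\]
Lemma \ref{lem:bog} gives $\|\nabla v\|_r\le C\|f\|_r$ and $\|v\|_s\le C\|f\|_{-1,s}$.

The function $g$ has integral zero over each cell and vanishes in the obstacles. So each $g_k$ has mean zero on $Y_f$, which gives $\dv\Ce g=g$ and $\dv\B_\e f=f$. The gradient splits as claimed, with
\[
M_1=(1-\zeta_\e)\nabla v+\nabla\Ce(\zeta_\e f),\qquad M_2=-v\otimes\e\nabla\zeta_\e+\nabla\Ce(v\cdot\e\nabla\zeta_\e).
\]
Since $\zeta_\e$ and $\e\nabla\zeta_\e$ are bounded, $\|M_1\|_r\le C\|f\|_r$ and $\|M_2\|_s\le C\|v\|_s$.

It remains to show $\|\Ce g\|_s\le C\|v\|_s$. Let $E:W^{1,s'}(Y_f)\to W^{1,s'}(Y)$ be a bounded extension operator. The function $\e g_k=\dv_y(\zeta v_k)$ vanishes in $Y_s$. Hence, for $\varphi\in W^{1,s'}(Y_f)$,
\[
\Big|\int_{Y_f}\e g_k\,\varphi\,dy\Big|=\Big|\int_Y\zeta v_k\cdot\nabla_yE\varphi\,dy\Big|\le C\|v_k\|_{L^s(Y)}\|\varphi\|_{W^{1,s'}(Y_f)} .
\]
Lemma \ref{lem:bog} on $Y_f$ now gives $\|(\Ce g)_k\|_{L^s(Y_f)}\le C\|v_k\|_{L^s(Y)}$. Summing the $s$-th powers over the cells completes the proof.
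\end{proof}

\begin{thebibliography}{99}

\bibitem{Allaire} G.~Allaire. Homogenization and two-scale convergence. \emph{SIAM J. Math. Anal.}, 23:1482--1518, 1992.

\bibitem{BBJ} F.~Ben Belgacem and P.-E.~Jabin. Compactness for nonlinear continuity equations. \emph{J. Funct. Anal.}, 264:139--168, 2013.

\bibitem{Bogovskii} M.~E.~Bogovskii. Solution of the first boundary value problem for an equation of continuity of an incompressible medium. \emph{Dokl. Akad. Nauk SSSR}, 248:1037--1040, 1979.

\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, pages 439--455. IOS Press, 2001.

\bibitem{BJ} D.~Bresch and P.-E.~Jabin. Global existence of weak solutions for compressible Navier-Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor. \emph{Ann. of Math.}, 188:577--684, 2018.

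\bibitem{DFL} L.~Diening, E.~Feireisl, and Y.~Lu. The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier-Stokes system. \emph{ESAIM Control Optim. Calc. Var.}, 23:851--868, 2017.

\bibitem{FNT} E.~Feireisl, A.~Novotn\'y, and T.~Takahashi. Homogenization and singular limits for the complete Navier-Stokes-Fourier system. \emph{J. Math. Pures Appl.}, 94:33--57, 2010.

\bibitem{FP} E.~Feireisl and H.~Petzeltov\'a. On integrability up to the boundary of the weak solutions of the Navier-Stokes equations of compressible flow. \emph{Comm. Partial Differential Equations}, 25:755--767, 2000.

\bibitem{GBNN} M.~Gahn, K.~Bhandari, \v{S}.~Ne\v{c}asov\'a, and M.~Neuss-Radu. Homogenization of the compressible Navier-Stokes equations via two-scale convergence in perforated domains. arXiv:2606.19872, 2026.

\bibitem{GHH} M.~Geissert, H.~Heck, and M.~Hieber. On the equation $\dv u=g$ and Bogovskii's operator in Sobolev spaces of negative order. In \emph{Partial Differential Equations and Functional Analysis}, Oper. Theory Adv. Appl. 168, pages 113--121. Birkh\"auser, 2006.

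\bibitem{HNO} R.~M.~H\"ofer, \v{S}.~Ne\v{c}asov\'a, and F.~Oschmann. Quantitative homogenization of the compressible Navier-Stokes equations towards Darcy's law. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 2025. doi:10.4171/AIHPC/156.

\bibitem{Lions} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics. Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{LS} Y.~Lu and S.~Schwarzacher. Homogenization of the compressible Navier-Stokes equations in domains with very tiny holes. \emph{J. Differential Equations}, 265:1371--1406, 2018.

\bibitem{Masmoudi} N.~Masmoudi. Homogenization of the compressible Navier-Stokes equations in a porous medium. \emph{ESAIM Control Optim. Calc. Var.}, 8:885--906, 2002.

\bibitem{Nguetseng} G.~Nguetseng. A general convergence result for a functional related to the theory of homogenization. \emph{SIAM J. Math. Anal.}, 20:608--623, 1989.

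\bibitem{Tartar} L.~Tartar. Incompressible fluid flow in a porous medium: convergence of the homogenization process. Appendix to E.~S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Lecture Notes in Physics 127. Springer, 1980.

\end{thebibliography}

\end{document}
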